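\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\es}{\mathfrak c}

\begin{document}

\title[Real zeros of Toda tau functions and cyclic monopoles]
{Real zeros of Toda tau functions and Hitchin's nonsingularity condition
for cyclic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the real intersections of the Nahm flow with the theta divisor,
for any smooth spectral curve of charge $k$ with a rotational symmetry of
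order $k$. The count is given by the intersection number of the
Ercolani--Sinha cycle with an explicit cycle. For a family of curves of
charge three, this proves a conjecture of Braden and Enolski. In any
charge, it reduces Hitchin's nonsingularity condition for these curves to a
single linear equation.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Hitchin \cite{h} describes $\mathrm{SU}(2)$ monopoles of
charge $k$ on $\mathbb R^3$ by real algebraic curves
$S\subset T\mathbb P^1$ subject to two transcendental conditions. The first
asks that a certain line bundle $L^2$ is trivial on $S$. It is an
integrality condition on periods, encoded by the Ercolani--Sinha cycle
$\es\in H_1(S,\mathbb Z)$ \cite{es,hmr}. The second condition, which makes
the monopole nonsingular, asks that $H^0(S,L^\lambda(k-2))=0$ for
$0<\lambda<2$. Thus, a real segment in the Jacobian must miss the theta
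divisor.

Braden and Enolski solved the first condition for the curves
\begin{equation}\label{bec}
\eta^3+\chi(\zeta^6+b\zeta^3-1)=0,
\end{equation}
obtaining solutions labelled by coprime integers $(m,n)$. They conjectured
that the segment then meets the theta divisor exactly $2(|n|-1)$ times, see
\cite[Conj.~5.6]{be1} and \cite[Conj.~21]{be2}. In \cite{be2} they proved
that there is at least one intersection when $|n|>1$. The exact count is
still recorded as a conjecture in \cite{b2}. They also asked for a method
of counting real intersections of a line with the theta divisor. The
question was raised again for cyclically symmetric monopoles in
\cite{b1,bde}. In \cite{bde}, the second condition is obtained for certain
curves of charge three by deformation from a known monopole, and is checked
numerically.

Here we solve this counting problem for all smooth curves of charge $k$
that are invariant under a rotation of order $k$. If $\pi:S\to C$ is the
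quotient by the rotation, we show that
\begin{equation}\label{if}
\sum_{0\leq\lambda<2}h^0\big(S,L^\lambda(k-2)\big)
=\frac1k\,(\pi_*\es)\cdot\Gamma,
\end{equation}
where $\Gamma$ is an explicit cycle on $C$. In particular, the
nonsingularity condition can be read off from the homology class $\es$,
without evaluating any theta function.

Our starting point is the relation between cyclic monopoles and the
periodic Toda lattice, due to Sutcliffe \cite{s} and Braden \cite{b1}. For
the non-periodic lattice with real spectrum, the blow-ups of real solutions
were counted by Kodama and Ye \cite{ky} and by Casian and Kodama \cite{ck}.
The weights $\lfloor r^2/4\rfloor$ used below appear in \cite{ck}, where
real roots of polynomial tau functions are also considered. The way real
periodic solutions are glued along theta divisors was studied by Kodama
\cite{k}. Formula \eqref{if} resembles the formula of Grinevich and Novikov
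\cite{gn} for the topological charge of nonsingular sine-Gordon solutions,
which also involves a counting cycle on the spectral curve.

We begin in \S\ref{cs} by rewriting the problem in terms of Toda tau
functions. In \S\ref{rs} we deduce from their bilinear identity that the
number of real zeros, suitably weighted, is conserved under deformation.
This makes the count a linear function of $\es$. In \S\ref{ms} we evaluate
the linear function on loops of B\"acklund transformations, which gives our
main result, Theorem~\ref{mt}. Applications follow in \S\ref{as}. The
criterion for nonsingularity is Corollary~\ref{hc}, and the conjecture of
Braden and Enolski is proved in Corollary~\ref{bc}.

\section{Cyclic spectral curves}\label{cs}

\subsection{Hitchin's conditions}
We use the standard coordinates $(\zeta,\eta)$ on $T\mathbb P^1$. Let
$L^\lambda$ be the line bundle whose sections are given by functions $f_0$
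on $\zeta\neq\infty$ and $f_1$ on $\zeta\neq0$, with
$f_0=e^{\lambda\eta/\zeta}f_1$. Let $S$ be a smooth curve
$Q(\zeta,\eta)=0$, where $Q$ is monic of degree $k\geq2$ in $\eta$ and the
coefficient of $\eta^{k-i}$ has degree at most $2i$ in $\zeta$. By
\cite{h}, $S$ is the spectral curve of a monopole if and only if the
following conditions hold.
\begin{enumerate}
\item[(H1)] $S$ is invariant under
$(\zeta,\eta)\mapsto(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$.
\item[(H2)] $L^2$ is trivial on $S$, and $L(k-1)$ is real.
\item[(H3)] $H^0(S,L^\lambda(k-2))=0$ for $0<\lambda<2$.
\end{enumerate}
The opposite sign of $\lambda$ is also in use. By Serre duality, this does
not affect $h^0(S,L^\lambda(k-2))$.

There is a unique class $\es\in H_1(S,\mathbb R)$ such that
\begin{equation}\label{esc}
\oint_{\es}\frac{\eta^i\zeta^l\,d\zeta}{\partial_\eta Q}
=-2\delta_{i,k-2},\qquad 0\leq i\leq k-2,\quad 0\leq l\leq 2(k-2-i).
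\end{equation}
For real $\lambda$, the bundle $L^\lambda$ is trivial on $S$ if and only if
$\lambda\es/2\in H_1(S,\mathbb Z)$, see \cite{es,hmr}.

\subsection{The quotient curve}
Suppose that $S$ satisfies (H1) and is invariant under a rotation of order
$k$. After a change of axes, it has the form \cite{hmm,b1}
\begin{equation}\label{sc}
\zeta^kP(\eta/\zeta)+\beta\big(\zeta^{2k}+(-1)^k\big)=0,
\end{equation}
where $P$ is a real monic polynomial of degree $k$ and
$\beta\in\mathbb R\setminus\{0\}$. From now on, $S$ is a smooth curve of
this form. Put $x=\eta/\zeta$, $w=-\beta\zeta^k$ and $q=(-1)^k\beta^2$.
The quotient of $S$ by the rotation is the hyperelliptic curve $C$ of genus
$g=k-1$ given by
$$
w+\frac qw=P(x),\qquad\text{or}\qquad y^2=P(x)^2-4q,\quad y=w-\frac qw,
$$
and $\pi:S\to C$ is unramified. We write $\iota$ for the hyperelliptic
involution and $\infty_\pm$ for the poles of $x$. They are labelled so that
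$w\sim x^k$ at $\infty_+$ and $w=0$ at $\infty_-$. With
$\delta=\infty_+-\infty_-$, the divisor of $w$ is $-k\delta$.

For $s\in\mathbb C$, let $\cL^s$ be the line bundle on $C$ whose sections
are functions $f$ away from $\infty_+$ such that $e^{-sx}f$ is holomorphic
at $\infty_+$. For $M\in\Pic^{g-1}(C)$, we write
$$
M_j=M(j\delta),\qquad M^s=M\otimes\cL^s,\qquad
h(M)=\sum_{j\in\mathbb Z/k\mathbb Z}h^0(C,M_j).
$$
On $S$ we have $L^\lambda=\pi^*\cL^\lambda$ and
$\cO(1)=\pi^*\cO(\infty_+)$. Splitting functions on $S$ according to the
characters of the rotation gives $\pi_*\cO_S=\bigoplus_j\cO(j\delta)$.
Hence
\begin{equation}\label{hs}
h^0\big(S,L^\lambda(k-2)\big)=h(O^\lambda),\qquad
O=\cO\big((k-2)\infty_+\big).
\end{equation}

We identify $\Pic^0(C)$ with $H_1(C,\mathbb R)/H_1(C,\mathbb Z)$ by the
Abel map, and use the differentials $\omega_i=x^i\,dx/y$, $0\leq i\leq
k-2$. The velocity of $s\mapsto\cL^s$ pairs with $\omega_i$ as
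$\operatorname{Res}_{\infty_+}x\omega_i$. It is therefore the class
$U\in H_1(C,\mathbb R)$ determined by
\begin{equation}\label{u}
\oint_U\omega_i=-\delta_{i,k-2}.
\end{equation}
Since $\omega_i=x^i\,dw/(wP'(x))$, we have
$\pi^*\omega_i=k\,\eta^i\zeta^{k-2-i}\,d\zeta/\partial_\eta Q$. Comparing
\eqref{esc} and \eqref{u} gives
\begin{equation}\label{cu}
\pi_*\es=2kU.
\end{equation}

\subsection{Tau functions}
Call an effective divisor \emph{simple} if it contains no divisor of the
form $\gamma+\iota\gamma$. Recall that if $E$ is simple, $e\geq 0$ and
$e+\deg E\leq g$, then
\begin{equation}\label{rr}
h^0\big(e(\infty_++\infty_-)+E\big)=e+1.
\end{equation}
The intersections of the translated theta divisors of the periodic Toda
lattice are well understood, see for instance \cite{ahm}. We need only the
following facts.

\begin{lemma}\label{rl}
Let $M\in\Pic^{g-1}(C)$.

{\rm(a)} If $h^0(M_j)>0$, there are integers $l$ and $r$ with $l<j<l+r$,
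and a simple divisor $E$ of degree $k-r$ disjoint from $\infty_\pm$, such
that for $0\leq i\leq r$
$$
M_{l+i}\cong\cO\big((i-1)\infty_++(r-i-1)\infty_-+E\big),\qquad
h^0(M_{l+i})=\min(i,r-i).
$$

{\rm(b)} We have $h^0(M^s)=0$ for all $s$ outside a discrete subset of
$\mathbb C$.
\end{lemma}

\begin{proof}
Take an effective divisor for $M_j$ and replace each pair
$\gamma+\iota\gamma$ by $\infty_++\infty_-$. This gives the expression for
$M_{l+i}$, and for $0<i<r$ the dimension follows from \eqref{rr}. The
divisor $(r-1)\infty_-+E$ is simple of degree $g$, so it is the only member
of its linear system. As it does not contain $\infty_+$, we get
$h^0(M_l)=0$. The case $i=r$ is symmetric.

The exceptional set in (b) is the zero set of an entire function, so it is
enough to show that it is not $\mathbb C$. Otherwise, by (a), an open piece
of the line $M^s$ would lie in one of the finitely many locally closed sets
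$\{\cO(e\infty_++e'\infty_-+E)\}$. Here $e,e'\geq0$ are fixed, and $E$ runs
over the simple divisors of degree $d=g-1-e-e'$ disjoint from $\infty_\pm$.
The Abel map embeds this space of divisors, and its tangent space at $E$ is
annihilated by the differentials vanishing on $E$. One such differential is
$p(x)\,dx/y$ with $p$ monic of degree $g-1$. By \eqref{u}, it does not
annihilate $U$, which is a contradiction.
\end{proof}

Note that $\sum_{i=0}^r\min(i,r-i)=\lfloor r^2/4\rfloor$. For $M=O$ we have
$r=k$, so
\begin{equation}\label{ho}
h(O)=\lfloor k^2/4\rfloor.
\end{equation}

Let $\theta$ be Riemann's theta function, viewed on the universal cover of
$\Pic^{g-1}(C)$ so that it vanishes precisely on the effective classes.
Fixing lifts of $M$ and $\delta$, we define the \emph{tau functions}
$\tau_j(s)=\theta(M_j^s)$. Thus, $\tau_j(s)=0$ if and only if
$h^0(M_j^s)>0$. They satisfy the Toda equation
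\begin{equation}\label{te}
\tau_j\tau_j''-(\tau_j')^2=A\,\tau_{j-1}\tau_{j+1}+B\,\tau_j^2,
\end{equation}
where $A\neq0$ and $B$ depend only on the curve and the lift of $\delta$.
This is Fay's identity \cite[Eq.~(39)]{f} for the points $\infty_\pm$, at
both of which the Abel image of $C$ is tangent to $U$.

\section{Real zeros of tau functions}\label{rs}

\subsection{A conservation law}
Let $\Delta$ be an open disc centred on the real axis, or the whole plane.
By a \emph{chain of length} $r$ we mean holomorphic functions
$\tau_0,\dots,\tau_r$ on $\Delta$, none identically zero, with the
following properties. The functions $\tau_0$ and $\tau_r$ have no zeros,
the divisor of each $\tau_j$ is invariant under complex conjugation, and
\begin{equation}\label{ce}
\tau_j\tau_j''-(\tau_j')^2=A_j\tau_{j-1}\tau_{j+1}+B_j\tau_j^2,
\qquad 0<j<r,
\end{equation}
for some constants $A_j\neq0$ and $B_j$.

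If $\tau_{l+1},\dots,\tau_{l+e-1}$ vanish at $s$, but $\tau_l$ and
$\tau_{l+e}$ do not, we say that there is a \emph{run of length} $e$ at
$s$. Let $n_j$ be the order of $\tau_j$ at $s$. By \eqref{ce},
$n_{j-1}+n_{j+1}=2n_j-2$ whenever $n_j>0$. On a run, it follows that
\begin{equation}\label{ord}
n_{l+i}=i(e-i).
\end{equation}
We give a run of length $e$ the weight $\lfloor e^2/4\rfloor$. For a real
interval $I$, let $W(I)$ be the total weight of all runs at points of $I$.

\begin{proposition}\label{cp}
Suppose that chains $\tau^\nu$ of length $r$ converge locally uniformly to
a chain $\tau$, and that the constants in \eqref{ce} converge as well. Let
$I\subset\Delta$ be a compact real interval, at whose endpoints no $\tau_j$
vanishes. Then $W^\nu(I)=W(I)$ for large $\nu$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=1$ being empty. It is enough to
consider a small neighbourhood of each real zero $s_0$ of the limit. Unless
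the run at $s_0$ has full length $r$, the chains split there into shorter
ones, at the indices $l$ with $\tau_l(s_0)\neq0$. By induction, we thus
know that
\begin{equation}\label{ih}
\text{the proposition holds if $\tau$ has no run of length $r$.}
\end{equation}

We first consider polynomial chains. For a real monic polynomial $\phi$ of
degree $r-1$, let
$$
p_0=1,\qquad p_j=\det_{0\leq a,b<j}\big(\phi^{(a+b)}\big),\quad
1\leq j\leq r.
$$
By Jacobi's identity, \eqref{ce} holds with $A_j=1$ and $B_j=0$. We have
$p_j=\kappa_js^{j(r-j)}+\text{lower terms}$, where $\kappa_0=\kappa_1=1$
and $\kappa_{j-1}\kappa_{j+1}=-j(r-j)\kappa_j^2$. Hence $\kappa_j$ is
independent of $\phi$, is non-zero and has sign $(-1)^{j(j-1)/2}$. In
particular, the $p_j$ form a chain. We claim that
\begin{equation}\label{pw}
W(\mathbb R)=\lfloor r^2/4\rfloor\qquad\text{for all }\phi.
\end{equation}

After a translation, we may assume that the roots of $\phi$ sum to zero.
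These polynomials form an affine space $\mathbb R^{r-2}$. By \eqref{ord},
only $\phi=s^{r-1}$ has a run of length $r$, and in that case \eqref{pw} is
clear. This settles $r=2$. For $r\geq3$, \eqref{ih} shows that
$W(\mathbb R)$ is locally constant on the complement of $s^{r-1}$. Each
component of the complement contains one of the polynomials
$\phi=s^{r-1}\pm1$. The constant term affects only the corner entry of the
determinant, whose cofactor is the analogous determinant for $\phi''$. For
$0<j<r$, this gives
$$
p_j=s^{(j-1)(r-1-j)}\big(\kappa_js^{r-1}\pm\kappa_j'\big),\qquad
\sgn(\kappa_j'/\kappa_j)=(-1)^{j-1}.
$$
The non-zero roots are simple, so by \eqref{ord} each of them has weight
$1$. There are $r-1$ real ones in total: one for each $j$ if $r$ is even,
and two for every second $j$ if $r$ is odd. The weight at $s=0$ is
$\lfloor(r-2)^2/4\rfloor$. These numbers add up to $\lfloor r^2/4\rfloor$,
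which proves \eqref{pw}.

It remains to treat a run of length $r$ of the limit $\tau$, say at
$s_0=0$. For large $\nu$, the function $\tau_j^\nu$ has $j(r-j)$ zeros near
$0$, all tending to $0$. Let $s_\nu\in\mathbb R$ be the mean of these zeros
for $j=1$, and let $\varepsilon_\nu$ be the largest distance from $s_\nu$
to any of them, taken over all $j$. If $\varepsilon_\nu=0$, there is
nothing to prove. Otherwise, consider
$$
\tilde\tau_j^\nu(s)=\varepsilon_\nu^{-j(r-j)}\,
\tau_j^\nu(s_\nu+\varepsilon_\nu s).
$$
These functions satisfy \eqref{ce} with $B_j^\nu$ replaced by
$\varepsilon_\nu^2B_j^\nu$. Any subsequence has a further subsequence along
which they converge to polynomials of degree exactly $j(r-j)$. The limit is
a chain with $B_j=0$. Up to constant factors, it is therefore one of the
chains $(p_j)$ above. Its zeros lie in the closed unit disc, at least one
of them lies on the unit circle, and the zeros of $p_1$ sum to zero. Hence
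it has no run of length $r$. By \eqref{ih} and \eqref{pw}, the total weight
of $\tilde\tau^\nu$ on $[-2,2]$ is eventually $\lfloor r^2/4\rfloor$, as
required.
\end{proof}

\subsection{The counting function}
The curve $C$ has the real structure $(x,w)\mapsto(\bar x,\bar w)$, which
we write $\gamma\mapsto\bar\gamma$. (It is different from the one induced
by (H1).) It fixes $\infty_\pm$. Let $\cT$ be the connected component
containing $O$ of the real part of $\Pic^{g-1}(C)$. Its universal cover
$\tilde\cT$ is an affine space over the invariant part $H^+$ of
$H_1(C,\mathbb R)$, and the deck transformations are the integral elements
of $H^+$. We have $U\in H^+$. We view $h$ as a function on $\tilde\cT$, and
denote by $\Theta$ the closed set where $h>0$.

\begin{proposition}\label{pp}
There is a locally constant function
$\Psi:\tilde\cT\setminus\Theta\to\mathbb Z$, unique up to an additive
constant, such that
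\begin{equation}\label{pj}
\Psi(z+TU)-\Psi(z)=\sum_{0<s<T}h(z+sU)
\end{equation}
whenever $T>0$ and $z,\,z+TU\notin\Theta$. Moreover, there is a linear form
$\mu$ on $H^+$ such that $\Psi(z+c)=\Psi(z)+\mu(c)$ for integral $c$. For
any $M\in\cT$,
\begin{equation}\label{den}
\sum_{0\leq s<T}h(M^s)=\mu(U)\,T+O(1),\qquad T\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $M\in\cT$ and $s_0\in\mathbb R$. By Lemma~\ref{rl}, there is an index
$l$ with $\tau_l(s_0)\neq0$. Near $s_0$, the tau functions
$\tau_l,\dots,\tau_{l+k}$ then form a chain, whose total weight at $s$ is
$h(M^s)$. By Proposition~\ref{cp}, the right-hand side of \eqref{pj} is
therefore a locally constant function of $(z,T)$, as long as both endpoints
stay outside $\Theta$.

Let $V$ be the affine space of lines in $\tilde\cT$ with direction $U$. On
each line, \eqref{pj} defines $\Psi$ up to a constant. For the lines near a
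given one, we can fix the constants by letting $\Psi$ vanish on a small
transversal disjoint from $\Theta$. By the previous paragraph, the
resulting function is locally constant. Any two such local solutions differ
by a locally constant function on $V$. Since $V$ is connected and simply
connected, they patch to a global solution, which is unique up to a
constant.

By uniqueness, $\Psi(z+c)-\Psi(z)$ is a constant $\mu(c)$ for each integral
$c$. It is additive in $c$, so it extends to a linear form. The function
$\Psi$ is locally bounded, since it is monotone along each line. Hence
$\Psi(z)-\mu(z-z_0)$ is periodic and bounded, for any base point $z_0$.
This gives \eqref{den}.
\end{proof}

\section{The counting formula}\label{ms}

\subsection{B\"acklund transformations}
To compute $\mu$, we fix a base point $M\in\cT$ such that $h(M)=0$, and
such that $h(M(\infty_+-\gamma))=0$ for every branch point $\gamma$ of $x$.
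By Lemma~\ref{rl}(b), we may take $M=O^{s_0}$ for some small real $s_0$.
Below, $s$ is real and close to $0$.

We recall the usual construction of Baker--Akhiezer functions \cite{kr}.
Represent $M$ by a real divisor disjoint from $\infty_\pm$, so that
sections become functions. The bundle $M_j^s(\infty_+)$ has a unique
section $\psi_j$ with
$$
\psi_j=e^{sx}x^{j+1}\big(1+O(1/x)\big)\qquad\text{at }\infty_+.
$$
Its zero divisor $D_j$ is real and simple, and has degree $g$. Since
$h^0(M^s_j)=h^0(M^s_{j+1})=0$, it does not contain $\infty_\pm$. At $s=0$
it contains no branch point of $x$, by the choice of $M$. We have
$\psi_{j+k}=w\psi_j$.

The sections of $M_j^s(2\infty_+)$ have the basis $\psi_j,\psi_{j+1}$, and
those of $M_j^s(2\infty_++\infty_-)$ have the basis
$\psi_{j-1},\psi_j,\psi_{j+1}$. It follows that
$$
x\psi_j=\psi_{j+1}+b_j\psi_j+a_j\psi_{j-1},\qquad
\partial_s\psi_j=\psi_{j+1}+d_j\psi_j,
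$$
with real coefficients. The behaviour at $\infty_-$ shows that $a_j\neq0$.
The ratios $\varphi_j=\psi_{j+1}/\psi_j$ are real meromorphic functions on
$C$, with divisor $D_{j+1}-D_j-\delta$. They are $k$-periodic in $j$ and
satisfy
\begin{subequations}
\begin{align}
\label{ra}\varphi_j&=x-b_j-\frac{a_j}{\varphi_{j-1}},\\
\label{rb}\partial_s\log\varphi_j&=\varphi_{j+1}-\varphi_j+d_{j+1}-d_j,\\
\label{rc}\varphi_0\varphi_1\dotsm\varphi_{k-1}&=w.
\end{align}
\end{subequations}

Apart from branch points, the finite points of $C$ with real $x$ are of two
kinds. If $P(x)^2>4q$, then $\bar\gamma=\gamma$, and we call $\gamma$ a
\emph{real point}. If $P(x)^2<4q$, then $\bar\gamma=\iota\gamma$, and we
call $\gamma$ a \emph{band point}. At a band point, $|w|=|\beta|$ and $w$
is not real. Band points can only occur when $k$ is even.

For $\gamma\in C$, we define the B\"acklund transformation
$$
M^s[\gamma]=M^s(2\infty_+-\gamma-\bar\gamma).
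$$
Since $C$ is connected and $M^s[\infty_+]=M^s$, it belongs to $\cT$.

\begin{lemma}\label{bl}
Let $\gamma$ be a finite point of $C$ that is not contained in any $D_j$.

{\rm(a)} If $\im x(\gamma)\neq0$, then $h(M^s[\gamma])$ is the number of
$j\in\mathbb Z/k\mathbb Z$ for which $\varphi_j(\gamma)$ is real. For each
such $j$,
$$
\partial_s\arg\varphi_j(\gamma)=\im x(\gamma).
$$

{\rm(b)} If $\gamma$ is a band point, or a real point at which no
$d\varphi_j$ vanishes, then $h(M^s[\gamma])=0$.
\end{lemma}

\begin{proof}
The sections of $M^s[\gamma]_j$ are the functions
$\psi_j(\alpha+\alpha'\varphi_j)$, with $\alpha$ and $\alpha'$ constant,
for which $\alpha+\alpha'\varphi_j$ vanishes on $\gamma+\bar\gamma$. If
$\gamma\neq\bar\gamma$, they form a line when
$\varphi_j(\gamma)=\varphi_j(\bar\gamma)$, that is, when
$\varphi_j(\gamma)$ is real. Otherwise there are none except zero. If
$\varphi_j(\gamma)$ is real, then \eqref{ra} gives
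$\im\varphi_{j+1}=\im x$ at $\gamma$, and (a) follows from \eqref{rb}.

If $\gamma=\bar\gamma$, a non-zero section exists only when
$d\varphi_j(\gamma)=0$. If $\gamma$ is a band point, then
$\gamma+\bar\gamma\sim\infty_++\infty_-$, so $M^s[\gamma]\cong M^s_1$. This
proves (b).
\end{proof}

\subsection{Band points}
We write $\Arg$ for the argument in $(-\pi,\pi)$, and
$\langle\vartheta\rangle=\vartheta-\lfloor\vartheta\rfloor-1/2$. At a point
where no $\varphi_j$ is real or infinite, let
$$
R=\sum_{j=0}^{k-1}\Big\langle\frac1\pi\arg\varphi_j\Big\rangle,
$$
with $s=0$. This does not depend on the branches of the arguments. The next
lemma is the only step in the computation of $\mu$ that depends on the
choice of the real component $\cT$.

\begin{lemma}\label{gl}
At every band point, $R$ is defined and $R=\frac1\pi\Arg w$.
\end{lemma}

\begin{proof}
We may assume that $k$ is even and that band points exist. We call the
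components of $\{x\in\mathbb R:|P(x)|\leq2|\beta|\}$ bands, and the
complementary intervals gaps. Let $u_j$ be the real monic polynomial of
degree $g$ whose roots are the $x$-coordinates of $D_j$. The function
$u_j\varphi_j$ is regular away from $\infty_\pm$. Hence
$u_j(\varphi_j-\iota^*\varphi_j)$ is $y$ times a polynomial in $x$, and the
behaviour at $\infty_+$ shows that this polynomial is $1$.

Since $D_j$ is real and simple, it contains no band point. It contains no
branch point either, so $u_j$ has no roots in the bands. At band points
$y=w-\bar w$, and we obtain
$$
\im\varphi_j=\frac{\im w}{u_j(x)}\neq0.
$$
Above each bounded gap there is a real oval of $C$. The parity of the
degree of a real divisor on an oval is constant on each component of the
real Picard variety \cite[\S4]{gh}. Since $O_j(\infty_+)$ has a divisor
supported at $\infty_\pm$, the degree of $D_j$ on each of these ovals is
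even. Thus, $u_j$ has the same sign $\epsilon_j$ on all bands. Taking
imaginary parts in \eqref{ra} gives
\begin{equation}\label{eps}
\epsilon_{j-1}\epsilon_j=\sgn a_j.
\end{equation}

On the finite part of the real locus, consider
$$
N=\frac12\sum_{j=0}^{k-1}\sgn(\epsilon_j\varphi_j).
$$
By \eqref{ra}, $\varphi_j$ has a pole at a finite point precisely when
$\varphi_{j-1}$ has a zero there, and then
$\varphi_{j-1}\varphi_j\to-a_j$. By \eqref{eps}, the two corresponding
terms of $N$ cancel near that point. Therefore, $N$ is constant above the
closure of each gap.

Above the interior of a band, the points with $\im w>0$ form an arc. On
this arc, each $\epsilon_j\varphi_j$ lies in the upper half-plane, so
$$
R=\frac1\pi\sum_{j=0}^{k-1}\Arg(\epsilon_j\varphi_j)-\frac k2.
$$
By \eqref{rc}, the continuous function $R-\frac1\pi\Arg w$ takes integer
values, so it is constant on the arc. At an endpoint of the arc, $R$ tends
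to $-N$. Moreover, $\Arg w$ tends to $0$ or $\pi$, according as $P$ is
positive or negative on the adjacent gap. These limits agree at the two
ends of any bounded gap. Hence $R-\frac1\pi\Arg w$ has the same value $n$
on all the arcs.

On both unbounded gaps $P>0$, so $N=-n$ above both of them. We evaluate $N$
near $\infty_+$, where $\varphi_j\sim x$. Letting $x\to+\infty$ gives
$N=\frac12\sum_j\epsilon_j$, and letting $x\to-\infty$ gives
$N=-\frac12\sum_j\epsilon_j$. Thus $n=0$. The case $\im w<0$ follows by
conjugation.
\end{proof}

\subsection{The main result}
Let $\Gamma^+$ be the closure of the set
$$
\{\gamma\in C:\ w(\gamma)<0,\ \im x(\gamma)>0\},
$$
viewed as a $1$-chain oriented by increasing $|w|$. At a critical point of
$w$ with $\im x>0$, there are as many incoming as outgoing arcs. Hence the
boundary of $\Gamma^+$ consists of points fixed by conjugation, and
\begin{equation}\label{gam}
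\Gamma=\Gamma^+-\overline{\Gamma^+}
\end{equation}
is a cycle, with $\bar\Gamma=-\Gamma$. In the $x$-plane, $\Gamma$ projects
to the closure of the non-real part of $P^{-1}(\mathbb R)$ if $k$ is odd,
and of $P^{-1}((-\infty,-2|\beta|])$ if $k$ is even. Intersection numbers
refer to the complex orientation of $C$.

\begin{theorem}\label{mt}
Let $S$ be a smooth curve of the form \eqref{sc}, and let $U$ and $\Gamma$
be given by \eqref{u} and \eqref{gam}. Then
\begin{equation}\label{ma}
\sum_{0\leq\lambda<T}h^0\big(S,L^\lambda(k-2)\big)=(U\cdot\Gamma)\,T+O(1),
\qquad T\to\infty.
\end{equation}
If $L^2$ is trivial on $S$, with Ercolani--Sinha cycle $\es$, then
\begin{equation}\label{mb}
\sum_{0\leq\lambda<2}h^0\big(S,L^\lambda(k-2)\big)=2\,U\cdot\Gamma
=\frac1k\,(\pi_*\es)\cdot\Gamma.
\end{equation}
\end{theorem}

\begin{proof}
We will show that
\begin{equation}\label{mg}
\mu(c)=c\cdot\Gamma,\qquad c\in H^+.
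\end{equation}
Then \eqref{ma} follows from \eqref{hs} and \eqref{den}. If $L^2$ is
trivial, the summand has period $2$, so \eqref{mb} follows from \eqref{ma}
and \eqref{cu}.

Let $\ell:\mathbb R/\mathbb Z\to C$ be a smooth loop in general position.
By this we mean that, for $s=0$, it avoids $\infty_\pm$, the divisors $D_j$
and the critical points of $x$, $w$ and the $\varphi_j$, and that it is
transversal to the curves where one of these functions is real. The classes
$\ell+\bar\ell$ span $H^+$. The loop $t\mapsto M[\ell(t)]$ in $\cT$
represents $-(\ell+\bar\ell)$. We lift it to a path $z(t)$ in $\tilde\cT$
and write $\Psi(t)=\Psi(z(t))$. Let $\sigma(t)=\sgn\im x(\ell(t))$, and
define
$$
f(t)=\sigma(t)\Big(\frac1\pi\Arg w-R\Big)\Big|_{\ell(t)}.
$$
Both $\Psi$ and $f$ are defined outside a discrete set. Since $f$ is
periodic, $\Psi-f$ increases by $-\mu(\ell+\bar\ell)$ over one period. We
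compute this increase in another way.

Consider first an interval on which $\sigma=\pm1$ is constant. Let
$\vartheta_j(s,t)$ be continuous branches of
$\frac1\pi\arg\varphi_j(\ell(t))$, for $s$ near $0$. By Lemma~\ref{bl}(a)
and \eqref{pj}, the functions
$$
\Psi\big(z(t)+sU\big)\qquad\text{and}\qquad
\sigma\sum_{j=0}^{k-1}\lfloor\vartheta_j(s,t)\rfloor
$$
are locally constant outside the same closed set, and have the same jumps
as $s$ increases. As in the proof of Proposition~\ref{pp}, they differ by a
constant. By \eqref{rc}, $\pi\sum_j\vartheta_j$ is a continuous branch
$\arg w$. Putting $s=0$, we find that
$$
\Psi-f=\frac\sigma\pi\,(\arg w-\Arg w)+\text{constant}.
$$
Thus, on our interval, $\Psi-f$ changes only when $\ell$ crosses the set
$w<0$. The change is $2\sigma$ if $\arg w$ is increasing and $-2\sigma$ if
it is decreasing. This is twice the local intersection number of $\Gamma$
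with $\ell$.

Consider next a point where $\sigma$ changes sign. It does not lie on
$\Gamma$, and by Lemma~\ref{bl}(b), $\Psi$ is constant nearby. We claim
that $f$ has equal one-sided limits. At a band point, both limits vanish by
Lemma~\ref{gl}. At a real point, each $\vartheta_j$ crosses an integer
transversally. Then $\langle\vartheta_j\rangle$ jumps between $1/2$ and
$-1/2$ while $\sigma$ changes sign, so their product has no jump.
Similarly, $\Arg w$ either tends to $0$ or jumps between $\pi$ and $-\pi$,
so $\sigma\Arg w$ has no jump.

It follows that $-\mu(\ell+\bar\ell)=2\,\Gamma\cdot\ell$. Conjugation
reverses the orientation of $C$, and $\bar\Gamma=-\Gamma$, so
$\bar\ell\cdot\Gamma=\ell\cdot\Gamma$. We conclude that
$\mu(\ell+\bar\ell)=(\ell+\bar\ell)\cdot\Gamma$, which proves \eqref{mg}.
\end{proof}

If there are no band points, and in particular if $k$ is odd, the same
proof works with $\Arg(-w)$ in place of $\Arg w$. Let $\Gamma'$ be defined
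as $\Gamma$, but with the condition $w>0$. In that case we obtain
\begin{equation}\label{gp}
c\cdot\Gamma'=c\cdot\Gamma,\qquad c\in H^+.
\end{equation}

\section{Applications}\label{as}

\subsection{The nonsingularity condition}
By \eqref{hs} and \eqref{ho}, the term $\lambda=0$ in \eqref{mb} is
$\lfloor k^2/4\rfloor$. Condition (H3) says that all the other terms
vanish. This gives the following criterion.

\begin{corollary}\label{hc}
Let $S$ be a smooth curve of the form \eqref{sc} that satisfies {\rm(H2)}.
Then
$$
(\pi_*\es)\cdot\Gamma\geq k\lfloor k^2/4\rfloor,
$$
and $S$ is the spectral curve of a monopole if and only if equality holds.
\end{corollary}

In a continuous family of such curves, the integral class $\es$ is locally
constant. So is the class of $\Gamma$, since its intersection number with a
loop in general position is stable under small deformations. Hence the
number \eqref{mb} is constant in any connected family. In particular, (H3)
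holds for all members as soon as it holds for one. For the families of
charge three studied in \cite{bde}, this was argued there by a dimension
count.

\subsection{The conjecture of Braden and Enolski}
For the curves \eqref{bec}, the intersection number can be found in closed
form. We write
$$
F(t)={}_2F_1\Big(\frac13,\frac23;1;t\Big),\qquad
b=\frac{1-2t}{\sqrt{t(1-t)}},\qquad 0<t<1.
$$

\begin{proposition}\label{dp}
For the curve \eqref{bec}, with any real $b$ and any real $\chi\neq0$,
\begin{equation}\label{df}
U\cdot\Gamma=\frac{\sqrt3}{2\pi}\,\frac{|\chi|^{1/3}}{(t(1-t))^{1/6}}
\left(\frac1{F(t)}+\frac1{F(1-t)}\right).
\end{equation}
\end{proposition}

\begin{proof}
Here $P=x^3+\chi b$ and $\beta=\chi$, so $C$ is given by
$$
x^3=\frac{(w-w_1)(w-w_2)}{w},\qquad w_1+w_2=\chi b,\quad w_1w_2=-\chi^2,
$$
where $w_1>0>w_2$. Let $d=w_1-w_2=|\chi|/\sqrt{t(1-t)}$. The ratio $w_1/d$
is $t$ or $1-t$, depending on the sign of $\chi$. Since \eqref{df} is
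symmetric in these two numbers, we may denote it by $t$.

Let $e_1$ and $e_2$ be the real arcs of $C$ above $0\leq w\leq w_1$ and
$w_2\leq w\leq0$, oriented by increasing $w$. Their endpoints are fixed by
the automorphism $\rho(x,w)=(e^{2\pi i/3}x,w)$. Hence
$$
c_j=2e_j-\rho e_j-\rho^2e_j,\qquad j=1,2,
$$
are cycles, and they belong to $H^+$. The differentials
$\omega_0=dw/(3x^2w)$ and $\omega_1=dw/(3xw)$ are eigenvectors of $\rho^*$
with eigenvalues different from $1$, so
$\oint_{c_j}\omega_i=3\int_{e_j}\omega_i$. With $K=2\pi/\sqrt3$, Euler's
integral gives
\begin{align*}
\oint_{c_1}\omega_0&=Kd^{-2/3}F(t),&
\oint_{c_2}\omega_0&=-Kd^{-2/3}F(1-t),\\
\oint_{c_1}\omega_1&=-Kd^{-1/3}F(t),&
\oint_{c_2}\omega_1&=-Kd^{-1/3}F(1-t).
\end{align*}
By \eqref{u}, it follows that
$$
U=\frac{d^{1/3}}{2K}\left(\frac{c_1}{F(t)}+\frac{c_2}{F(1-t)}\right).
$$

It remains to show that $c_1\cdot\Gamma=c_2\cdot\Gamma=2$. The cycles $c_1$
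and $\Gamma$ meet only at $\infty_-$. In the local coordinate $z=1/x$, we
have $w\sim-\chi^2z^3$. The cycle $\Gamma$ enters along $\arg z=2\pi/3$ and
leaves along $\arg z=-2\pi/3$. The two strands of $c_1$ enter along
$\arg z=\pm\pi/3$ and leave along $\arg z=\pi$. Each of them contributes
$+1$, so $c_1\cdot\Gamma=2$.

For $c_2$ we use \eqref{gp}. The cycle $\Gamma'$ meets $c_2$ only at
$\infty_-$, where it enters along $\arg z=\pi/3$ and leaves along
$\arg z=-\pi/3$. The two strands of $c_2$ enter along $\arg z=0$ and leave
along $\arg z=\pm2\pi/3$. Again, the intersection number is $2$.
\end{proof}

We recall the solutions of the Ercolani--Sinha constraints given in
\cite[Prop.~7]{be2}. Let $m$ and $n$ be coprime integers with
$(m+n)(m-2n)<0$, and define $t$ and $\chi$ by
\begin{equation}\label{mn}
\frac{F(t)}{F(1-t)}=\frac{2n-m}{m+n},\qquad
\chi^{1/3}=-(m+n)\,\frac{2\pi}{3\sqrt3}\,\big(t(1-t)\big)^{1/6}F(t).
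\end{equation}
Then $L^2$ is trivial on \eqref{bec}. In a suitable basis of
$H_1(S,\mathbb Z)$, the cycle $\es$ has the coordinates
\begin{equation}\label{esv}
\pm(n,\,m-n,\,-m,\,2n-m,\,-m,\,n,\,m-n,\,3n).
\end{equation}

\begin{corollary}\label{bc}
For the curve \eqref{bec} determined by \eqref{mn}, there are exactly
$2(|n|-1)$ values $\lambda\in(0,2)$ such that $H^0(S,L^\lambda(1))\neq0$.
At each of them, this space is one-dimensional.
\end{corollary}

\begin{proof}
Substituting \eqref{mn} in \eqref{df} gives
$$
U\cdot\Gamma=\frac{|m+n|}3\left(1+\frac{2n-m}{m+n}\right)=|n|.
$$
By \eqref{mb} and \eqref{ho},
$$
\sum_{0<\lambda<2}h^0\big(S,L^\lambda(1)\big)=2|n|-2.
$$
We must show that no term exceeds $1$. Any two elements of
$\mathbb Z/3\mathbb Z$ are adjacent. If $h(O^\lambda)\geq2$, we are
therefore in the case $r=3$ of Lemma~\ref{rl}(a), where $E=0$. Then
$O^\lambda\cong O_j$ for some $j$. Since $\pi^*\cO(\delta)$ is trivial,
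$L^\lambda$ is trivial on $S$, so $\lambda\es/2$ is integral. For
$0<\lambda<2$ this is impossible, because the vector \eqref{esv} is
primitive.
\end{proof}

By \eqref{ord}, each of these values is a simple zero of
$\tau_0\tau_1\tau_2$. According to the Fay--Accola factorization used in
\cite{be2}, this product is the theta function of $S$ along the flow, up to
a factor without zeros. The conjecture thus holds whether or not
intersections are counted with multiplicity. The case $|n|=1$ leaves only
$(m,n)=\pm(0,1)$ and $\pm(1,1)$, which give the tetrahedral curves
$b=\pm5\sqrt2$. We recover both the fact that these satisfy (H3) \cite{hmm}
and the theorem of \cite{be2} that no other curve in the list does.

We close by pointing out what remains open. We have assumed that $S$ is
smooth, which excludes for instance the axially symmetric curves with
$\beta=0$. More importantly, Proposition~\ref{cp} relies on the Toda
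equation, and hence on the cyclic symmetry. Our method does not count the
real intersections for a general spectral curve, and we do not know how far
(H3) is determined by the class $\es$ in that case.

\end{document}
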